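\documentclass[11pt,nofootinbib,notitlepage]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\eq}[1]{\begin{equation}#1\end{equation}}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} \emph{#2}\medskip}

\begin{document}

\title{Two-stage compactification with positively curved extra dimensions in Lovelock gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the two-stage compactification scenario an anisotropic Universe first approaches an exponential solution with three expanding and $D$ contracting dimensions, and then spatial curvature stops the contraction. Chirkov and Pavluchenko found that in Einstein-Gauss-Bonnet gravity this cannot happen if the curvature is positive. We study Lovelock gravity of arbitrary order. We prove that the cubic term makes the scenario realizable with positive curvature for every $D\geqslant3$, on an open set of couplings, by establishing the existence of the trajectory which joins the two stages. For $D=3$ we find couplings for which the final sphere is stable in shape as well as in size, and is reached through both stages from an open set of totally anisotropic initial data. We also prove a no-go statement which holds at all orders. Unless the kinetic matrix degenerates on the way, the final state contains a ghost, whatever the sign of the curvature, and stable ``nearly-Friedmann'' compactifications on a sphere cannot be reached.
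\end{abstract}

\maketitle

\section{Introduction}

The idea that space has more than three dimensions goes back to Kaluza and Klein. Any theory of this kind has to explain why three dimensions expand while the others keep a fixed size. Lovelock gravity~\cite{Lovelock} is a convenient setting for this question, because its field equations are of second order and it admits compactified solutions without any matter~\cite{MH}. Its quadratic truncation is Einstein-Gauss-Bonnet (EGB) gravity. The cosmology of these theories is reviewed in~\cite{review}.

Two families of solutions are relevant here. The first consists of spatially flat exponential solutions, which have constant Hubble parameters. In them the field equations force the space to split into isotropic subspaces~\cite{CPT}, and they are generically stable when the total volume grows~\cite{P15,Iv16}. The second consists of products of de Sitter space with a static curved inner space~\cite{CGP,static}. Pavluchenko and Toporensky~\cite{PT} proposed to combine the two. On the first stage the Universe approaches an exponential solution with three expanding and $D$ contracting dimensions. On the second stage the growing curvature of the inner space stabilizes its size. For negative curvature this scenario was found numerically in EGB gravity~\cite{PT,CGT}. It was noted in~\cite{SSB} that a full treatment, with curvature present on the first stage as well, was still missing.

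Positive curvature is the case of most interest for Kaluza-Klein theory, since the isometries of a sphere give non-abelian gauge fields. Chirkov and Pavluchenko~\cite{CP} found that in EGB gravity it is incompatible with the two-stage scenario. A stable sphere needs a Gauss-Bonnet coupling $\alpha<0$ and $\alpha\Lambda>-3/2$, while for $\alpha<0$ the first stage needs $\alpha\Lambda<-3/2$. They also excluded the ``nearly-Friedmann'' regime, in which the four-dimensional expansion rate is negligible.

Later work has concentrated on the final state. De Felice and Larrouturou~\cite{DL} showed that the static attractors of EGB gravity have tensor ghosts. With the cubic Lovelock term, Chirkov and Toporensky~\cite{CT} found numerically stable spheres with almost flat four-dimensional spacetime, and Ohashi~\cite{Ohashi} constructed Minkowski vacua in which neither the graviton nor the size modulus is a ghost. To our knowledge, it has remained open whether any Lovelock theory admits the two-stage scenario with positive curvature, and whether the scenario can end in one of these vacua.

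In this paper we answer both questions. The answer to the first is positive for every $D\geqslant3$ as soon as the cubic term is present. Overlap of the stability ranges of the two stages would not be enough to show this, because a singularity could separate them, so we prove that the connecting trajectory exists. For $D=3$ we follow the whole evolution in a model with six independent scale factors. The answer to the second question is negative at every Lovelock order, as long as the kinetic matrix stays nondegenerate. All arguments are analytic.

The paper is organized as follows. Section~\ref{s2} gives the equations in a form which does not depend on the Lovelock order, and Section~\ref{s3} gives the stability conditions. In Section~\ref{s4} we construct two-stage solutions for arbitrary $D$. Section~\ref{s5} treats the totally anisotropic case, Section~\ref{s6} contains the no-go statement, and the last section summarizes the results.

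\section{The set-up}\label{s2}

We consider a $(D+4)$-dimensional spacetime, $D\geqslant3$, with the action
\eq{S=\int d^{D+4}x\sqrt{|g|}\sum_n c_nL_n,\qquad
L_n=2^{-n}\delta^{\mu_1\ldots\mu_{2n}}_{\nu_1\ldots\nu_{2n}}
R^{\nu_1\nu_2}{}_{\mu_1\mu_2}\cdots R^{\nu_{2n-1}\nu_{2n}}{}_{\mu_{2n-1}\mu_{2n}}.}
Here $c_0=-\Lambda$, $c_1=1$ and $c_2=\alpha$, as in~\cite{CP}. We write $c_3=\beta$, and the higher couplings are arbitrary.

Suppose that in an orthonormal frame the only independent nonzero curvature components are $K_{\mu\nu}=R^{\mu\nu}{}_{\mu\nu}$ (no summation). Then $L_n$ is $2^nn!$ times the sum of the products $K_{\mu_1\nu_1}\cdots K_{\mu_n\nu_n}$ over all sets of $n$ disjoint pairs of directions. Let $L_n^{(\mu\ldots)}$ be the same expression with the directions $\mu,\ldots$ left out. The field equations are $E_\mu=0$, where
\eq{E_\mu=\sum_nc_nL_n^{(\mu)},\qquad
W_{\mu\nu\rho}\equiv\frac12\frac{\partial E_\mu}{\partial K_{\nu\rho}}=\sum_nnc_nL_{n-1}^{(\mu\nu\rho)}.\label{EW}}
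Latin indices denote spatial directions. The terms which contain neither direction $0$ nor direction $i$ cancel in $E_i-E_0$, so
\eq{E_i-E_0=2\sum_{j\ne i}W_{0ij}\,(K_{0j}-K_{ij}).\label{diff}}

Our main ansatz is
\eq{ds^2=-dt^2+a(t)^2d\Sigma_3^2+b(t)^2d\Sigma_D^2,\label{metric}}
where $d\Sigma_3^2$ is flat and $d\Sigma_D^2$ has constant curvature $\gamma_D$. We denote
\[H=\dot a/a,\qquad h=\dot b/b,\qquad k=\gamma_D/b^2,\qquad y=H^2,\qquad X=h^2+k.\]
For a pair $ij$ with zero, one or two inner directions, $K_{ij}$ equals $y$, $Hh$ or $X$. We call the corresponding values of $W_{0ij}$ respectively $M$, $Q$ and $T$. The component $K_{0j}$ equals $\ddot a/a$ or $\ddot b/b$. By~(\ref{diff}) the equations of motion are
\eq{2M\dot H+DQ\Bigl(\frac{\ddot b}{b}-Hh\Bigr)=0,\qquad
3Q\Bigl(\frac{\ddot a}{a}-Hh\Bigr)+(D-1)T\Bigl(\frac{\ddot b}{b}-X\Bigr)=0,\label{eom}}
together with $\dot k=-2hk$ and the constraint $E_0=0$, whose differential is
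\eq{dE_0=6M\,dy+6DQ\,d(Hh)+D(D-1)T\,dX.\label{dE}}
These equations can be solved for $\dot H$ and $\dot h$ wherever
\eq{\Delta\equiv2(D-1)MT-3DQ^2\ne0.}
They then define a flow on the two-dimensional surface $E_0=0$ in $(H,h,k)$ space.

We also need homogeneous metrics with $D+3$ independent scale factors $a_i$ and diagonal spatial curvature $\hat K_{ij}$. For them $K_{ij}=\hat K_{ij}+H_iH_j$, where $H_i=\dot a_i/a_i$. Up to a total derivative, the Lovelock Lagrangian is a sum of totally antisymmetrized products of spatial curvature tensors and an even number of extrinsic curvatures~\cite{TZ}. It therefore reduces to $V\ell$, where $V=\prod a_i$ and $\ell$ is of at most first degree in each $H_i$. Write $\ell_i=\partial\ell/\partial H_i$. Variation of the lapse gives $E_0=\ell-\sum H_i\ell_i$, so $\ell$ is obtained from $E_0$ by dividing the terms of degree $2m$ in the $H_i$ by $1-2m$. Since $2m$ directions can be paired in $(2m-1)!!$ ways, the \emph{kinetic matrix} is
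\eq{\ell_{ij}\equiv\frac{\partial^2\ell}{\partial H_i\partial H_j}=-2W_{0ij}\quad(i\ne j),\qquad \ell_{ii}=0.\label{kin}}

We call a state \emph{regular} if this matrix is invertible. At other states the field equations do not determine all the accelerations, which is how the so-called nonstandard singularities of Lovelock cosmology arise. On the metric~(\ref{metric}) the matrix has eigenvalue $2M$ on traceless vectors of the three-dimensional subspace and eigenvalue $2T$ on those of the inner space. The remaining block is
\eq{\ell_{HH}=-12M,\qquad\ell_{Hh}=-6DQ,\qquad\ell_{hh}=-2D(D-1)T,\label{block}}
with determinant $12D\Delta$. So regularity means $MT\Delta\ne0$.

\section{Stability of exponential solutions and of solutions with static extra dimensions}\label{s3}

We begin with the spatially flat case, where the stability criterion is the one proved for EGB gravity by Ivashchuk~\cite{Iv16}. The Euler-Lagrange equations $\frac{d}{dt}(V\ell_i)=V\ell$ give
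\eq{V(\ell_i-\ell_j)=2VW_{0ij}(H_i-H_j)={\rm const}.\label{int}}
Consider a regular exponential solution with $\Theta\equiv\sum H_i\ne0$. All differences $\ell_i-\ell_j$ vanish on it. Near it the $\ell_i$ can be used as coordinates in place of the $H_i$, and $dE_0=-\sum H_i\,d\ell_i$. Since $\Theta\neq0$, the differences are coordinates on the constraint surface. They vary as $1/V$, so the solution attracts all nearby flat anisotropic solutions if $\Theta>0$.

For the splitting $3+D$ with $H\ne h$, equation~(\ref{int}) gives $Q=0$. If $h<0$ and $\Theta=3H+Dh>0$, the solution is a saddle of the system~(\ref{eom}), with eigenvalues $-\Theta$ and $-2h$. For each sign of $\gamma_D$ it has one outgoing separatrix. A Universe which comes close to the saddle while its curvature is still small follows this separatrix afterwards.

Now let $h=0$, with $H$ and $k$ constant. Then $W_{\mu\nu\rho}$ depends only on the number of inner indices. It equals $M$, $Q$ or $T$ for zero, one or two of them, and we denote by $C$ its value for three. The second of equations~(\ref{eom}) becomes
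\eq{3QH^2=(D-1)Tk.\label{static}}
By~(\ref{EW}), the variation of the field equation for an inner direction is
\[\delta E_{\rm in}=6Q(\dot H+2\delta y)+2(D-1)T(\dot h+3Hh)+(D-1)(D-2)C\,\delta k.\]
Eliminating $\delta y$ by~(\ref{dE}) and $\dot H$ by the first of equations~(\ref{eom}), we get
\eq{M\,\delta E_{\rm in}=\Delta\,(\dot h+3Hh)+(D-1)\bigl[(D-2)CM-2DQT\bigr]\delta k.\label{lin}}
So the radion $\phi=\delta\ln b$ obeys
\eq{\ddot\phi+3H\dot\phi+\omega^2\phi=0,\qquad
\omega^2=\frac{2(D-1)k\,[\,2DQT-(D-2)CM\,]}{\Delta}.\label{radion}}
The static solution is linearly stable in the sense of~\cite{static,CP,CT} if $H>0$ and $\omega^2>0$.

A sphere can also change its shape. Let $\chi$ be a transverse traceless perturbation of the inner metric. The linearized Lovelock tensor is the linearized Einstein tensor, proportional to $\delta^{\mu\rho\sigma}_{\nu\kappa\lambda}\delta R^{\kappa\lambda}{}_{\rho\sigma}$, with each triple $\mu\rho\sigma$ weighted by $W_{\mu\rho\sigma}$. In the Einstein tensor the triples with two inner indices give $-\frac12\Box_4\chi$, those with three give $\frac12(-\nabla^2+2k)\chi$, and the others give zero. Hence
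\eq{\Box_4\chi=\frac CT\,(-\nabla^2+2k)\chi,\label{shape}}
where $\nabla^2$ is the Laplacian of the inner space (for EGB gravity, see~\cite{DL}). For $k>0$ and $H>0$ the shape modes decay if $CT>0$ and grow if $CT<0$.

By a \emph{two-stage solution} we mean a solution of~(\ref{eom}) with $\gamma_D\ne0$ which has the following properties. As $t\to-\infty$ it tends to an exponential solution with $H>0>h$ and $3H+Dh>0$. As $t\to+\infty$ it tends to a static solution with $H>0$ and $\omega^2>0$. It is regular at all times and in both limits.

\section{Two-stage scenario for an arbitrary number of extra dimensions}\label{s4}

Let $\alpha<0$. On the boundary $\alpha\Lambda=-3/2$ found in~\cite{CP} there is a solution with
\[h=k=0,\qquad H^2=H_0^2\equiv-\frac1{4\alpha},\qquad\Lambda=6H_0^2,\]
which is both exponential and static. We take $H_0>0$. On this solution
\eq{\begin{gathered}M=1,\qquad Q=1+4\alpha H_0^2=0,\qquad T=1+12\alpha H_0^2=-2,\\
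C=C_0\equiv1+24\alpha H_0^2+72\beta H_0^4=\frac{9\beta-10\alpha^2}{2\alpha^2},\end{gathered}\label{C0}}
for any $D$ and any higher couplings. It is regular, since $\Delta=-4(D-1)$. We assume $C_0\ne0$.

Put $\Lambda=6H_0^2+\varepsilon$ with small $\varepsilon>0$, so that $\alpha\Lambda<-3/2$. Since $\partial E_0/\partial H=12H_0\ne0$, the constraint gives $H$ as a smooth function of $h$, $k$ and $\varepsilon$. Because $Q=0$, the shift of $\Lambda$ only adds $-\varepsilon$ to~(\ref{lin}). Therefore
\[\dot h=-3H_0h+\frac{(D-1)(D-2)C_0k-\varepsilon}{4(D-1)}+O(h^2+k^2+\varepsilon^2),\qquad\dot k=-2hk.\]
After the rescaling
\eq{h=\frac{\varepsilon\,\eta}{12(D-1)H_0},\qquad k=\frac{\varepsilon\,\kappa}{(D-1)(D-2)C_0}\label{resc}}
we have a smooth system with one fast and one slow variable:
\eq{\dot\eta=-3H_0(\eta+1-\kappa)+O(\varepsilon),\qquad\dot\kappa=-\frac{\varepsilon\,\eta\kappa}{6(D-1)H_0}.}

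At $\varepsilon=0$ the segment $\eta=\kappa-1$, $-1\leqslant\kappa\leqslant2$, consists of fixed points with transverse eigenvalue $-3H_0\neq0$. By Fenichel's theorem~\cite{Fenichel}, a compact normally hyperbolic manifold of fixed points persists as a locally invariant manifold which is $O(\varepsilon)$-close to it in the $C^1$ norm. On the resulting curve $\eta=\kappa-1+O(\varepsilon)$ the motion is given by
\eq{\dot\kappa=\frac{\varepsilon}{6(D-1)H_0}\,\kappa\,\bigl(1-\kappa+O(\varepsilon)\bigr).}
The right-hand side vanishes at $\kappa=0$ and at one point $\kappa=1+O(\varepsilon)$, and it is positive between them. So a trajectory runs from the first point to the second.

The first point is an exponential solution with $\eta=-1+O(\varepsilon)$, hence with $h<0$ and $3H+Dh>0$. The second point is static, and~(\ref{radion}) gives $\omega^2=\varepsilon/(2(D-1))+O(\varepsilon^2)>0$. The trajectory is regular, because $M$, $Q$ and $T$ stay close to the values~(\ref{C0}). By~(\ref{resc}), the sign of its curvature is the sign of $C_0$. We have obtained the following.

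\result{1}{Let $D\geqslant3$, $\alpha<0$ and $\beta\ne\frac{10}9\alpha^2$, with arbitrary higher couplings. There is $\delta>0$ such that a two-stage solution exists whenever $-\frac32-\delta<\alpha\Lambda<-\frac32$. Its extra dimensions are positively curved if $\beta>\frac{10}9\alpha^2$ and negatively curved if $\beta<\frac{10}9\alpha^2$.}

The number $\delta$ can be chosen locally uniformly in the couplings, so the set of couplings is open. EGB gravity has $C_0=-5$, which explains why it selects negative curvature near this boundary.

Result 1 uses the same notion of stability as~\cite{CP}. However, its spheres have $CT<0$, so they are unstable to changes of shape. To remove this instability we have to move far from the boundary $\alpha\Lambda=-3/2$, and we then have no small parameter.

\section{Case with a totally anisotropic initial state}\label{s5}

Let $D=3$. We first construct a two-stage solution for
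\eq{\Lambda=15,\qquad\alpha=\frac18,\qquad\beta=-\frac1{18},\label{ex}}
in an arbitrary unit of length. Then we vary the couplings and add anisotropy.

\medskip\noindent\emph{Equations.} We multiply the action by $2$, which doubles $M,Q,T,C$ and does not change the solutions. Denote
\[s=-Hh,\qquad A=3+8s,\qquad B=2-3s,\qquad u=X+s,\qquad v=y+s,\qquad P=3Q.\]
We take $H>0$, so $s>0$ means contraction of the inner space, and $k=X-s^2/y$. From~(\ref{EW}),
\eq{M=B+AX,\qquad T=B+Ay,\qquad P=6+3(X+y)-12s-16s^2-8Xy,}
and $\Delta=4MT-P^2$. The constraint is
\eq{B(X+y)+AXy=g(s)\equiv5+6s-6s^2-\tfrac{16}3s^3.\label{con}}
It implies $M\,dy+T\,dX=P\,ds$ and the identities
\begin{gather}
MT=\Phi(s)\equiv B^2+Ag=19+46s+39s^2-64s^3-\tfrac{128}3s^4,\label{id1}\\
AP=25(X+y)-22-36s-96s^2-\tfrac{256}3s^3,\label{id2}\\
Mv^2-Tu^2=5(y-X)\bigl(1+2s-3s^2-\tfrac83s^3\bigr).\label{id3}
\end{gather}
The function $\Phi$ increases on $[-\frac18,0]$ from $\Phi(-\frac18)>13.97$ to $19$. It satisfies $\Phi\geqslant19$ on $[0,\frac45]$ and $\Phi\leqslant19+52s$ for $s\geqslant0$. The last bracket in~(\ref{id3}) is positive on $[-\frac18,\frac35]$, being concave there and positive at both ends.

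Let a prime denote $d/d\ln a$, and put $F=2Tu-Pv$. Solving~(\ref{eom}) we find
\eq{y'=-\frac{2PF}\Delta,\qquad s'=\frac{sv}y-\frac{(2My+Ps)F}{y\Delta},\qquad
X'=\frac{2sP(2Mv-Pu)}{y\Delta},\qquad k'=\frac{2sk}y.\label{sys}}

\medskip\noindent\emph{The flow on four curves.} Here we assume $\Delta>0$.

(a) At $P=0$ we have $y'=X'=0$ and $s'=-k$. In general these three derivatives differ from those values by multiples of $P$. So $P'=4Ak+\varphi P$ with a smooth function $\varphi$, and for $k>0$, $A>0$ the curve $P=0$ is crossed only towards $P>0$.

(b) At $F=0$ we have $y'=0$, $s'=sv/y$ and $X'=2su/y$, whence
\[F'=\frac sy\Bigl\{2u\bigl[2T+(8y-3)v\bigr]+v\bigl[2(8y-3)u+4Av+2T-P\bigr]\Bigr\}.\]
This is positive if $s>0$, $T>0$, $y>\frac38$ and $0<X<y$, because then $P=2Tu/v<2T$.

(c) At $s=0$ we have $X=(5-2y)/(2+3y)$, $F=5(1-y)(4+3y+5y^2)/T$ and $s'=-2MF/\Delta$.

(d) On the line $y=\frac{11}{12}+2s$ with $s\geqslant0$ we have
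\[T=\tfrac{19}4+\tfrac{31}3s+16s^2,\qquad TX=\tfrac{19}6+\tfrac{19}4s-\tfrac{16}3s^3.\]
So $X\leqslant\frac23$, and $T\,[X-\frac23(1-s)]=\frac1{36}s(37-136s+192s^2)\geqslant0$. At fixed $s$ and $y$, the expression for $M$ increases with $X$ and that for $P$ decreases. Therefore
\[M\geqslant4+\tfrac13s-\tfrac{16}3s^2,\qquad P\leqslant\tfrac{211}{36}-\tfrac{124}9s-\tfrac{16}3s^2.\]
Let $P\geqslant0$, which forces $s<\frac25$. Using these bounds and $2Tu=\frac{19}3+19s+\frac{62}3s^2+\frac{64}3s^3$, we get
\[F\geqslant0.96+14s+62s^2,\qquad2My-P(y-s)\geqslant1.96+23s.\]
Together with $\Delta\leqslant4(19+52s)$ this gives
\[\tfrac12y\Delta\,(y-2s)'=F\,[2My-P(y-s)]-sv\Delta\geqslant1.8-21s+800s^3>0.\]
The last step is the inequality $0.9+0.9+800s^3\geqslant3\sqrt[3]{648}\,s$. So the part of the line with $P\geqslant0$ is crossed only upwards.

\medskip\noindent\emph{Fixed points.} By (c), the static solution is $y=1$, $k=\frac35$. On it $M=\frac{19}5$, $Q=2$, $T=5$, $C=0$ and $\Delta=40$. Hence $\omega^2=\frac{18}5$, and it is a hyperbolic sink.

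An exponential solution is obtained by setting $k=P=0$. This gives $Xy=s^2$ and $X+y=8s^2+4s-2$, and~(\ref{con}) becomes
\[32s^3-39s^2-24s+27=0.\]
The left-hand side changes sign between $0.75$ and $0.78$. We take that root and choose $y>X$, so that $5<y<6$. Then $H>-h>0$, and $M$, $T$, $\Delta$, $F$ are positive. This is the saddle of the first stage.

We follow its separatrix with $k>0$. At $k=0$ the product $V(H-h)P$ is constant by~(\ref{int}), so $\varphi=-\Theta/H<0$ at the saddle. If $P$ were negative on the separatrix near the saddle, then by (a) it would be negative and increasing at all earlier times, and it could not tend to zero in the past. So the separatrix starts with $P>0$.

\medskip\noindent\emph{The contraction.} The separatrix starts inside the set
\[\Omega:\qquad s\geqslant0,\quad k\geqslant0,\quad P\geqslant0,\quad F\geqslant0,\quad\tfrac{11}{12}+2s\leqslant y\leqslant6.\]
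In $\Omega$ we have $T\geqslant\frac{19}4+10s$, so $T^2>\Phi$, which means $X<y$. From $X\geqslant s^2/y$ and the bounds on $y$,
\eq{P\leqslant6+3\Bigl(y+\frac{s^2}y\Bigr)-12s-24s^2\leqslant24-12s-\tfrac{47}2s^2.\label{Pb}}
Hence $s<\frac45$ and $\Phi\geqslant19$. For $s\geqslant\frac35$, (\ref{Pb}) gives $P^2<70<4\Phi$. For $s\leqslant\frac35$, the condition $F\geqslant0$ and~(\ref{id3}) give $P^2\leqslant4T^2u^2/v^2<4MT$. Thus $\Omega$ is compact, and $M,T,\Delta>0$ on it.

Since $y'\leqslant0$ and $k'\geqslant0$ in $\Omega$, statements (a), (b) and (d) show that the separatrix can leave $\Omega$ only through $s=0$. If it never leaves, $k$ increases to a positive limit. The limit set then lies on $s=0$, and by (c) it is the sink, as required. Otherwise the separatrix reaches $s=0$ with $\frac{11}{12}\leqslant y\leqslant1$, that is, with $\frac35\leqslant X\leqslant\frac23$.

\medskip\noindent\emph{The relaxation.} We now use $(s,X)$ as coordinates on the rectangle $-\frac18\leqslant s\leqslant\frac45$, $\frac15\leqslant X\leqslant\frac23$. There $M\geqslant(13-7s)/5$, $AM>5$, and $y=(g-BX)/M$ lies between $0$ and $6$. Let $\mathcal G$ be the part of the rectangle where
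\[P\geqslant0,\qquad\Gamma\equiv4\min(\Phi,19)-P^2>0.\]
We have $\Delta=\Gamma$ for $s\leqslant0$ and $\Delta\geqslant\Gamma$ for $s\geqslant0$, so $M,T,\Delta>0$ on $\mathcal G$. The separatrix has entered $\mathcal G$, and we show that it stays in a compact subset.

Whenever $0\leqslant P\leqslant2\sqrt{19}$,
\eq{\Bigl(\frac{\partial P}{\partial s}\Bigr)_X=-4A+\frac{(3-8X)P}M<\frac{-20+12.3}M<0.\label{mono}}
As $\min(\Phi,19)$ is nondecreasing, $\mathcal G$ meets each line $X={\rm const}$ in an interval, along which $\Gamma$ increases with $s$. On the line $s=0$ we have $dy/dX<-1$. By~(\ref{id2}), $P$ decreases along this line from $\frac{118}{13}>2\sqrt{19}$ at $X=\frac15$ to $\frac{211}{36}$ at $X=\frac23$.

Consider an arc with $s>0$ which starts at $(0,X_1)\in\mathcal G$. On it $X\geqslant k\geqslant X_1$, and $P>0$ by (a). It stays above the line (d), so $X\leqslant\frac23$, because $X$ decreases with $y$ at fixed $s$. Also $s<\frac45$ by~(\ref{Pb}). Finally $\Gamma(s,X)\geqslant\Gamma(0,X)\geqslant\Gamma(0,X_1)$. So the arc stays in $\mathcal G$, and $\Gamma$ never falls below its initial value.

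Now consider $s\leqslant0$. Here the side $X=\frac15$ lies outside $\mathcal G$, by~(\ref{mono}) and the value of $P$ at $(0,\frac15)$. The side $s=-\frac18$ also lies outside. Indeed, on it $w\equiv M+T\geqslant2\sqrt\Phi>7.47$, and~(\ref{id2}) gives $P=(300w-1877)/48>w$, so $\Delta<0$. Next, $M\leqslant4+\frac73s$ and
\[\Phi-\bigl(4+\tfrac73s\bigr)^2\geqslant3+\tfrac{82}3s+33s^2>0.\]
Hence $T>4+\frac73s$, that is, $y>\frac23\geqslant X$, and~(\ref{id3}) gives $\sqrt M\,v>\sqrt T\,|u|$. It follows that $X'\leqslant0$ in this part of $\mathcal G$, so the side $X=\frac23$ is not crossed. It also follows that $F<0$ on the singular curve $P=2\sqrt{MT}$.

It remains to show that this curve is repelling. Put $\rho=-Ps/(2My)$. On the curve, (\ref{sys}) gives
\[\Delta y'=-2PF,\qquad\Delta s'=-2M(1-\rho)F,\qquad\Delta X'=2\rho MPF/T,\]
and differentiation of $4MT-P^2$ yields
\eq{\Delta\Delta'=-8MF\,\bigl[3(1-\rho)AP+(3-\rho)(8X-3)T+(1-3\rho)(8y-3)M\bigr].\label{rep}}
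Here $M\geqslant2.6$, $P<8.72$, $y>\frac23$ and $A\geqslant2$. So $0\leqslant\rho<\frac13$ and $P/T=4M/P>1.19$. The three terms in the bracket exceed $4.7T$, $-4.3T$ and $0$ respectively, and~(\ref{rep}) is positive. The function $\Delta\Delta'$ is continuous on the rectangle. By compactness there is $\Delta_0>0$ such that $\Delta'>0$ at all points of $\mathcal G$ with $s\leqslant0$ and $\Delta\leqslant\Delta_0$.

Thus $\Gamma$ stays bounded away from zero. So does $k$: it exceeds $\frac15-\frac3{128}$ for $s\leqslant0$ and grows for $s>0$. The separatrix remains in a compact subset of $\mathcal G$ whose only fixed point is the sink. By the Poincar\'e-Bendixson theorem it tends to the sink or to a closed orbit.

A closed orbit is impossible. The disc bounded by it would lie in $\mathcal G$, by the interval property above. The form $d\ell_h\wedge dk$ does not vanish on $\mathcal G$. Indeed, at fixed $k$ the constraint gives $H\,d\ell_H+h\,d\ell_h=0$, so a tangent vector with $dk=d\ell_h=0$ has $d\ell_H=0$, and it is zero because $\Delta\ne0$. In particular $k$ has no critical points, so it is positive on the whole disc. On the constraint surface the Euler-Lagrange equation for $a$ reads
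\[\frac d{dt}(b^3\ell_H)=\ell_h\frac d{dt}b^3.\]
Integrating it over one period we would get $\iint d\ell_h\wedge d(b^3)=0$, although the integrand vanishes nowhere. Hence the separatrix tends to the sink, and it is a two-stage solution.

\medskip\noindent\emph{Stability of the shape.} A regular trajectory from a hyperbolic saddle to a hyperbolic sink survives small changes of the couplings. Take
\eq{\Lambda=6+15r,\qquad\alpha=\frac18,\qquad\beta=\frac{7r-9}{144\,r},\label{fam}}
which is~(\ref{ex}) at $r=\frac35$. These couplings admit the static solution $H=1$, $k=r$, on which $T=5$ and $C=15-9/r$. For $r$ slightly above $\frac35$ we therefore have a two-stage solution with $CT>0$. The same holds for all nearby couplings, and we fix any of them.

\medskip\noindent\emph{Anisotropy.} Consider the metric
\eq{ds^2=-dt^2+\sum_{i=1}^3a_i^2dx_i^2+\sum_{i=4}^6a_i^2e_i^2,\label{IX}}
where $e_4,e_5,e_6$ are left-invariant orthonormal forms on the unit sphere $S^3$. Put $k=(a_4a_5a_6)^{-2/3}$ and $\chi=(\ln(a_4/a_5),\ln(a_5/a_6))$. The spatial curvature is diagonal, and its components are $k$ times smooth functions of $\chi$. The off-diagonal field equations hold identically, because of the discrete symmetries of~(\ref{IX}). The others are $E_0=0$ and
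\eq{\frac d{dt}(V\ell_i)=V(\ell+kf_i)\label{ELIX}}
with smooth functions $f_i$. The phase space of the variables $(H_i,k,\chi)$ is eight-dimensional, and on its boundary $k=0$ the $H_i$ obey the flat equations.

The static solution is a sink of this system. By permutation symmetry the linearization splits into three parts. The radion decays by~(\ref{radion}). The two components of $\chi$ are transverse traceless modes and decay by~(\ref{shape}). The two three-dimensional shears decay as $1/V$. So the basin of attraction is open, and it contains the separatrix.

Let $O$ be the exponential solution with $k=0$ and $\chi=0$. As in Section~\ref{s3}, we can use as coordinates near $O$ the variables $k$, $\chi$ and
\[\sigma=(\ell_1-\ell_2,\ \ell_2-\ell_3,\ \ell_4-\ell_5,\ \ell_5-\ell_6),\qquad z=\ell_1+\ell_2+\ell_3-\ell_4-\ell_5-\ell_6.\]
The invariant surface $\sigma=\chi=0$ is the model~(\ref{metric}). The derivative $\dot\chi$ vanishes on this surface and also at $\sigma=k=0$. By~(\ref{ELIX}) there are constants $\theta,c>0$ such that, in a small box $|z|,|\sigma|,|\chi|\leqslant\delta$, $0\leqslant k\leqslant k_*$,
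\begin{gather*}
\dot k\geqslant\theta k,\qquad\frac{d|z|}{dt}\leqslant-\theta|z|+ck,\\
\frac{d|\sigma|}{dt}\leqslant-\theta|\sigma|+ck(|\sigma|+|\chi|),\qquad|\dot\chi|\leqslant c(|\sigma|+k|\chi|).
\end{gather*}
We choose $k_*<\theta\delta/c$. The function $Y=|\chi|+(c/\theta)|\sigma|$ obeys $\dot Y\leqslant{\rm const}\cdot kY$, while $\int k\,dt\leqslant k_*/\theta$. So $Y$ grows at most by a fixed factor, however long the trajectory stays in the box. Therefore a trajectory which starts close enough to $O$ with $k>0$ leaves through the face $k=k_*$.

Let the starting point tend to $O$. Then the time spent in the box tends to infinity, and $Y\to0$. Any limit of the exit points lies on the surface $\sigma=\chi=0$, and its whole past lies in the box. Along this past $k\to0$ and $|z|\leqslant ck/\theta$, so the limit point belongs to the separatrix. Since the basin of the sink is open, it contains all points with $k>0$ in some neighbourhood of $O$.

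Finally, take any regular flat solution whose Hubble parameters tend to those of $O$. By Section~\ref{s3}, the initial Hubble parameters of such solutions fill an open subset of the constraint surface. The variable $\chi$ has a limit, which we set to zero by a constant rescaling of the $a_i$. The solution then enters the neighbourhood just found, and by continuity so do all solutions with nearby initial data and $k>0$. This completes the proof of the following statement.

\result{2}{Let $D=3$. There is an open set of couplings, containing~(\ref{fam}) for all $r>\frac35$ close enough to $\frac35$, for which a two-stage solution with positive curvature exists. Its final state $dS_4\times S^3$ has $M,Q,T,C>0$ and is stable against the radion and all shape modes. In the model~(\ref{IX}), an open set of totally anisotropic initial data with small positive $k$ evolves regularly, first to the vicinity of the exponential solution and then to this final state.}

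\section{Ghost-free and ``nearly-Friedmann'' final states}\label{s6}

We return to arbitrary $D$ and arbitrary Lovelock order, and ask which final states can be reached.

In General Relativity $W_{0ij}=1$, and the matrix~(\ref{kin}) has one negative eigenvalue, all the others being positive. The constraint removes one degree of freedom, which accounts for the negative direction. If the matrix has at least two eigenvalues of each sign, its restriction to any hyperplane is indefinite. Kinetic terms of both signs then remain, so there is a ghost for either overall sign of the action.

Consider any regular anisotropic exponential solution with $\Theta\ne0$. By~(\ref{int}), $W_{0ij}=0$ whenever $H_i\ne H_j$. So the kinetic matrix is block-diagonal, with one block for each isotropic subspace. In EGB gravity this structure has been used to check invertibility~\cite{Iv16}. We observe that it also restricts the signature. Each block is symmetric and invertible, and by~(\ref{kin}) its trace is zero. Hence each block has a positive and a negative eigenvalue. There are at least two blocks, so the whole matrix has at least two eigenvalues of each sign. The signature cannot change during a regular evolution, so the ghost persists.

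For a sphere we can say more. On the first stage $Q=0$, so $MT\Delta=2(D-1)M^2T^2>0$. By regularity $MT\Delta>0$ in the final state as well. There $k>0$ and $H>0$, and~(\ref{static}) gives $QT>0$. Assume that the shape modes do not grow, so that $CT\geqslant0$.

If $MT$ were negative, we would have $CM\leqslant0$ and $\Delta<0$. Then~(\ref{radion}) would give $\omega^2<0$, contrary to the definition of a two-stage solution. Therefore $MT>0$ and $\Delta>0$. By~(\ref{block}) the kinetic coefficient of the radion is
\[\ell_{hh}-\frac{\ell_{Hh}^2}{\ell_{HH}}=-\frac{D\Delta}M.\]
Its sign is opposite to that of the coefficient $2M$ of the four-dimensional graviton. Moreover, (\ref{static}) allows us to write
\eq{\Delta=3Q\,(2MH^2b^2-DQ),}
so $\Delta>0$ is a lower bound on $Hb$. Near a solution with $H=0$ and $Q\ne0$ we have instead $\Delta\approx-3DQ^2<0$. We conclude as follows.

\result{3}{In Lovelock gravity of any order, every homogeneous state joined by a regular evolution to an anisotropic exponential solution with nonconstant volume has a ghost. This holds for any splitting of the space and any sign of the spatial curvature. If a two-stage solution ends on a sphere without growing shape modes, then the ghost is the radion, and in the final state
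\[H^2b^2>\frac{DQ}{2M}>0.\]
In particular, this state cannot be a sufficiently small deformation of a solution ${\rm Minkowski}_4\times S^D$ with $Q\ne0$.}

The proof uses only signs which are unchanged near the exponential solution. So the statement also covers a first stage of finite duration.

\section{Conclusions}

The failure of the two-stage scenario for positive curvature, found in~\cite{CP}, does not extend beyond EGB gravity. For $\alpha<0$ and $\beta>\frac{10}9\alpha^2$ the scenario is realized just below $\alpha\Lambda=-3/2$. This holds for every $D\geqslant3$, that is, in every dimension where the cubic term contributes to the field equations. For $\beta<\frac{10}9\alpha^2$, which includes EGB gravity, the same argument proves the existence of the scenario with negative curvature.

For $D=3$ we have found a second family, with $\alpha>0$ and $\beta<0$. In it the effective Newton constant is positive and the sphere is stable in shape. Here the splitting of the space and the stabilization are both derived within one totally anisotropic model, with curvature included from the start. The initial data must have small curvature and must leave the inner space nearly round at the end of the first stage. We have not studied general inhomogeneous perturbations, and we do not know whether such a family exists for $D>3$.

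Neither family is a realistic cosmology. The size of the extra dimensions is at least comparable to the Hubble radius, and a ghost is present. Result 3 shows that no choice of Lovelock couplings removes the ghost, since it follows from the same condition $W_{0ij}=0$ which produces the splitting. A Universe which starts near an anisotropic exponential solution with nonconstant volume can reach a ghost-free compactification only by passing through a state where the kinetic matrix degenerates.

\begin{thebibliography}{99}
\bibitem{Lovelock} D. Lovelock, J. Math. Phys. {\bf 12}, 498 (1971).
\bibitem{MH} F. M\"uller-Hoissen, Phys. Lett. B {\bf 163}, 106 (1985).
\bibitem{review} S.A. Pavluchenko, \emph{Cosmological models in Lovelock gravity: an overview of recent progress}, arXiv:2412.00414.
\bibitem{CPT} D. Chirkov, S. Pavluchenko and A. Toporensky, Gen. Rel. Grav. {\bf 47}, 137 (2015).
\bibitem{P15} S.A. Pavluchenko, Phys. Rev. D {\bf 92}, 104017 (2015).
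\bibitem{Iv16} V.D. Ivashchuk, Eur. Phys. J. C {\bf 76}, 431 (2016).
\bibitem{CGP} F. Canfora, A. Giacomini and S.A. Pavluchenko, Phys. Rev. D {\bf 88}, 064044 (2013).
\bibitem{static} D. Chirkov, A. Giacomini, S.A. Pavluchenko and A. Toporensky, Eur. Phys. J. C {\bf 81}, 136 (2021); arXiv:2012.03517.
\bibitem{PT} S.A. Pavluchenko and A.V. Toporensky, Eur. Phys. J. C {\bf 78}, 373 (2018); arXiv:1709.04258.
\bibitem{CGT} D. Chirkov, A. Giacomini and A. Toporensky, Gen. Rel. Grav. {\bf 52}, 30 (2020); arXiv:1911.05848.
\bibitem{SSB} D. Chirkov \emph{et al.}, \emph{Spontaneous symmetry breaking as a result of extra dimensions compactification}, arXiv:2407.20409.
\bibitem{CP} D. Chirkov and S.A. Pavluchenko, Mod. Phys. Lett. A {\bf 36}, 2150092 (2021); arXiv:2101.12066.
\bibitem{DL} A. De Felice and F. Larrouturou, \emph{Gauss-Bonnet dynamical compactification scenarios and their ghosts in the tensor sectors}, arXiv:2411.16983.
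\bibitem{CT} D. Chirkov and A. Toporensky, \emph{Stability analysis of compactification in 3-d order Lovelock gravity}, arXiv:2301.07192.
\bibitem{Ohashi} K. Ohashi, \emph{Ghost-free stable Minkowski vacua in Lovelock compactifications on irreducible symmetric spaces}, arXiv:2601.09256.
\bibitem{TZ} C. Teitelboim and J. Zanelli, Class. Quant. Grav. {\bf 4}, L125 (1987).
\bibitem{Fenichel} N. Fenichel, J. Differential Equations {\bf 31}, 53 (1979).
\end{thebibliography}

\end{document}
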